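\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ad{\mathsf{AD}}
\newcommand\zf{\mathsf{ZF}}
\newcommand\zfc{\mathsf{ZFC}}
\newcommand\zc{\mathsf{ZC}}
\newcommand\kp{\mathsf{KP}}
\newcommand\thy{\mathsf{S}}
\newcommand\Ord{\mathsf{Ord}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\coll{\mathrm{Coll}}
\newcommand\TT{\mathcal{T}}
\newcommand\UU{\mathcal{U}}
\newcommand\NN{\mathcal{N}}
\newcommand\pause{\begin{center}---\,---\end{center}}

\begin{document}
\title{Long Borel Games: A Shorter Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilera showed that Borel determinacy for games of length $\omega^2$ is equivalent to the existence, for each countable $\alpha$, of a countably iterable extender model of Zermelo set theory with $\alpha$ power sets above a limit of Woodin cardinals.

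We give a shorter proof. It rests on one elementary lemma: a Borel condition can tell a wellfounded model from an illfounded rival, provided that their common part has few cardinals. Applied to levels of $L(\R)$, the lemma yields determinacy. Applied to $Q$-structures, it yields the extender models, with no use of mouse capturing or of the analysis of $\mathrm{HOD}$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Write $\R$ for the Baire space, and let $A\subset\R^\N$ be Borel. Two players choose natural numbers in turn until they have produced a real $x_0$. They then start again and produce $x_1$, then $x_2$, and so forth. We call each of these stretches of $\omega$ moves a \emph{block}. Player I opens every block, and he wins if $(x_0,x_1,\dots)\in A$; in the other case Player II wins. This is the \emph{Borel game of length $\omega^2$} with payoff $A$.

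\pause

For games with a single block, the situation has been understood since the 1970s. Below, $\zc$ is Zermelo set theory with Choice.

\begin{theorem}[Martin \cite{Ma75}, Friedman \cite{Fr71}]
The determinacy of Borel games of length $\omega$ is a theorem of $\zfc$ and not of $\zc$.
\end{theorem}

What is needed is the iteration of the power set along every countable ordinal. Aguilera discovered that long games need the same iteration, placed above infinitely many Woodin cardinals.

\begin{theorem}[Aguilera \cite{Ag21}]\label{main}
In $\zfc$, these statements are equivalent:
\begin{enumerate}
\item All Borel games of length $\omega^2$ are determined.
\item For each $\alpha<\omega_1$, some countably iterable extender model over a real satisfies $\zc$ and has a limit $\lambda$ of Woodin cardinals for which $V_{\lambda+\alpha}$ exists.
\end{enumerate}
\end{theorem}

The purpose of this article is to give a simpler proof of Theorem \ref{main}. Like the original, it passes through an initial segment of $L(\R)$. For $\omega<\beta<\omega_1$, let $K_\beta$ be the least level of $L(\R)$ in which $V_\beta$ exists and all axioms of $\zf$ other than Power Set hold. Let $L_\vartheta(\R)$ be the union of the $K_\beta$. We also reprove:

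\begin{theorem}[Aguilera \cite{Ag21}]\label{short}
All Borel games of length $\omega^2$ are determined if, and only if, $L_\vartheta(\R)\models\ad$.
\end{theorem}

In \cite{Ag21}, Theorem \ref{short} is obtained from a model game, a prewellordering game, a definability game, and a uniformization argument. Here one model game does the work of all three games, and the Axiom of Choice replaces uniformization.

The larger saving is in the construction of extender models. In \cite{Ag21}, this requires mouse capturing, which comes from the core model induction, and then an adaptation of the proof of \cite[Theorem 7.2]{StW16}. We use neither. Instead, we let two players defend rival $Q$-structures, and we judge the outcome by the same Borel condition as in the model game. This shows that, below the model we want, the correct $Q$-structures can be recognized in one fixed $K_\beta$. A background construction in a model with \emph{one} Woodin cardinal must then reach the model we want.

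Several ideas are borrowed. Judging two models by where they diverge goes back to Friedman \cite{Fr71} and Martin \cite{Ma}. Games that build models of $V=L(\R)$ are due to Martin and Steel \cite{MaSt83}, and the two methods were combined in \cite{Ag21}. Lemma \ref{blass} is the argument of Blass \cite{Bl75}, and Lemma \ref{derived} follows Neeman's proof of $\ad^{L(\R)}$ \cite{Ne10}. The comparison game descends from Steel's proof that weak iterability suffices for $\omega$-small mice \cite[\S7]{St10}; see also Rudominer \cite{Ru99}. The reflection argument in Lemma \ref{reversal} is Woodin's (see \cite{St16}, and \cite[Chapter 8]{SaTr} for a recent use). As far as we know, the new points are the symmetric comparison game with Borel payoff and the form of Lemma \ref{referee} that serves both games.

We quote general theorems of Martin, Neeman, Woodin, and Mitchell and Steel, together with basic facts about scales and comparison. Martin's and Woodin's theorems are applied inside the models $K_\beta$, and we account for the power sets they need when we state them. No result of \cite{Ag21} is used.

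\pause

Section \ref{SectDet} contains the proof of Theorem \ref{short}, except for the lemma on Borel conditions, which is proved in Section \ref{SectRef}. In Section \ref{SectDM} we derive $\ad$ in $L_\vartheta(\R)$ from the extender models, and in Section \ref{SectCG} we prove the converse.

\section{Preliminaries}
We work in $\zfc$. Our background references are \cite{Ba75}, \cite{Mo09}, and, for the last two sections, \cite{St10}. The wellfounded part of an extensional structure is identified with its transitive collapse, and the ordinals in it are called \emph{standard}. For $\sigma\subset\R$, the hierarchy $L_\xi(\sigma)$ begins with the transitive set $L_0(\sigma)=V_\omega\cup\sigma$.

Let $\zf^-$ be $\zf$ without Power Set, formulated with Collection. Let $\thy_\beta$ be $\zf^-+{}$``$V_\beta$ exists,'' where $\beta$ is named by a real coding it. Thus $K_\beta$ is the least level of $L(\R)$ satisfying $\thy_\beta$. It satisfies $\mathsf{DC}$ and contains every hereditarily countable set, so it is correct about the determinacy of its sets of reals. Each element of $K_\beta$ is definable there from ordinals and a real. By minimizing the ordinals, we see that if $\ad$ fails in $K_\beta$, then it fails for a set of the form
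\begin{equation}\label{eqB}
B=\{y\in\R: K_\beta\models\varphi(y,r)\},
\end{equation}
where $r$ is a real. We may assume that $r$ also codes $\beta$.

It is convenient to count cardinals rather than power sets.

\begin{definition}
Let $W\subset C$ be transitive sets. Put $\kappa_0=1$. Let $\kappa_{\xi+1}$ be the least ordinal that is not the range of a function in $C$ with domain contained in $W\times\kappa_\xi$, and take suprema at limits. We say that $C$ is \emph{$\beta$-short over $W$} if $\kappa_\beta=\Ord\cap C$.
\end{definition}

\begin{lemma}\label{godel}
Let $C=L_\gamma(\sigma)$ be admissible, with $\sigma=\R\cap C$, and let $\omega<\beta<\omega_1$. If $C$ is not $(\beta+1)$-short over $L_0(\sigma)$, then some $L_\kappa(\sigma)\in C$ satisfies $\thy_\beta$.
\end{lemma}
\begin{proof}
This is G\"odel's condensation argument, carried out in $C$. Let $W=L_0(\sigma)$ and $1\le\xi\le\beta$; by hypothesis, $\kappa_{\xi+1}\in C$. In any level, the elements definable from members of $L_{\kappa_\xi}(\sigma)$ and one further parameter form an elementary substructure. This hull is an image of $W\times\kappa_\xi$, so it collapses to a level below $\kappa_{\xi+1}$.

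It follows that every subset of $L_{\kappa_\xi}(\sigma)$ belongs to $L_{\kappa_{\xi+1}}(\sigma)$. It also follows that such hulls of $L_{\kappa_{\xi+1}}(\sigma)$ itself are transitive. So this level has cofinally many elementary initial segments, and it satisfies $\zf^-$. By induction, $V_\xi\cap C\subset L_{\kappa_\xi}(\sigma)$ for $\xi\le\beta$. Hence $\kappa=\kappa_{\beta+1}$ is as required.
\end{proof}

Conversely, by Hartogs's argument, a level satisfying $\kp$, Separation, and ``$V_{\beta'}$ exists'' is not $(\beta+1)$-short once the countable ordinal $\beta'$ is large enough. Thus $K_\beta\in K_{\beta'}$ for all large $\beta'$, and our $\vartheta$ is the ordinal of \cite{Ag21}.

We need Borel determinacy for games with real moves, in its choiceless form. A \emph{quasi-strategy} may allow its owner several moves at a position. A player with no legal move loses.

\begin{theorem}[Martin \cite{Ma75}, Hurkens \cite{Hu93}; see {\cite[7F]{Mo09}}]\label{martin}
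Given $\rho<\omega_1$, the following holds for all large $\beta<\omega_1$. Let $T\in K_\beta$ be a tree of finite sequences of reals. Let $A\subset[T]$ have a Borel code of rank at most $\rho$ in $K_\beta$, where the set of moves is given the discrete topology. Then, in the game on $T$ with payoff $A$, one of the players has a winning quasi-strategy in $K_\beta$.
\end{theorem}

Here $\beta$ need only exceed the number of power sets that the unravelling of a set of rank $\rho$ uses. All runs of the game lie in $K_\beta$, so the quasi-strategy is winning in $V$ too.

\section{Determinacy and $L(\R)$}\label{SectDet}
Both of our games end with each player having described a countable structure. The following lemma provides the referee.

\begin{lemma}\label{referee}
For each $\beta<\omega_1$ there is a Borel set $Z_\beta$ of triples $(M,N,e)$, where $M$ and $N$ are $\in$-structures with universe $\N$ and $e\subset M\times N$, with the following property. Suppose that $M$ and $N$ are extensional, that their wellfounded parts both include a nonempty transitive set $W$, and that $e$ is the identity on $W$.
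\begin{enumerate}
\item If $M$ is wellfounded, then $(M,N,e)\in Z_\beta$.
\item Suppose that $N$ is wellfounded and $M$ has a nonstandard ordinal. Suppose also that some transitive $C$ with $W\subset C\subset M\cap N$ is $\beta$-short over $W$ and contains all standard ordinals of $M$. Then $(M,N,e)\notin Z_\beta$.
\end{enumerate}
\end{lemma}

We postpone the proof to Section \ref{SectRef}. The next two lemmata together give Theorem \ref{short}.

\begin{lemma}\label{modelgame}
If all Borel games of length $\omega^2$ are determined, then $L_\vartheta(\R)\models\ad$.
\end{lemma}
\begin{proof}
It suffices to show that each set $B$ as in \eqref{eqB} is determined. Consider the following game of length $\omega^2$. The first block produces a real $y$. The remaining blocks are given to the two players alternately, the other player's moves being ignored. In the $n$th block given to them, each player plays a real and decides a binary relation on $\{0,\dots,n\}$, extending their earlier decisions. In this way I describes a structure $M$ and II describes a structure $N$.

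Let $\sigma$ consist of $r$, $y$, and the reals played. Call a structure \emph{acceptable} if it is an $\omega$-model of
\[\thy_\beta+V=L(\R)+\text{``no level of $L(\R)$ satisfies $\thy_\beta$''}\]
whose set of reals is $\sigma$. The winner is given by the first applicable clause:
\begin{enumerate}
\item I loses unless $M$ is acceptable and satisfies $\varphi(y,r)$.
\item II loses unless $N$ is acceptable and satisfies $\neg\varphi(y,r)$.
\item I wins if, and only if, $(M,N,e)\in Z_{\beta+1}$, where $e$ is the identity on $L_0(\sigma)$.
\end{enumerate}
This payoff is Borel.

After the first block, either player can play \emph{honestly}. This means using bookkeeping to enumerate a countable elementary substructure of $K_\beta$ that contains $r$, $y$, and the opponent's reals, while playing its membership relation and exactly its reals. The resulting structure is wellfounded and acceptable, and it satisfies $\varphi(y,r)$ just in case $y\in B$.

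If $y\in B$, honest play wins for I, by Lemma \ref{referee}(1). Suppose that $y\notin B$, that II plays honestly, and that I does not lose by the first clause. Then $N=L_\nu(\sigma)$ is the least level of $L(\sigma)$ satisfying $\thy_\beta$. If $M$ were wellfounded it would be the same level, but $M$ and $N$ disagree about $\varphi(y,r)$. So $M$ has a nonstandard ordinal.

Let $\gamma$ be the set of standard ordinals of $M$. By the truncation lemma, $C=L_\gamma(\sigma)\subset M$ is admissible. Since $M$ is acceptable, no level belonging to $C$ satisfies $\thy_\beta$. Hence $\gamma\le\nu$, and $C$ is $(\beta+1)$-short by Lemma \ref{godel}. By Lemma \ref{referee}(2), II wins.

Thus a winning strategy for I in the long game must always produce $y\in B$, and one for II must always produce $y\notin B$. In either case its restriction to the first block shows that $B$ is determined.
\end{proof}

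\begin{lemma}\label{blass}
If $L_\vartheta(\R)\models\ad$, then all Borel games of length $\omega^2$ are determined.
\end{lemma}
\begin{proof}
Let $A\subset\R^\N$ be Borel. In round $n$ of an auxiliary game, I plays a strategy $s_n$ for the first player in a single block, and II plays a run $x_n$ consistent with $s_n$. Player I wins if $(x_0,x_1,\dots)\in A$. By Theorem \ref{martin}, one of the players has a winning quasi-strategy $S\in L_\vartheta(\R)$. We show that this player can play the long game while building an auxiliary run consistent with $S$ and having the same $x_n$.

If the player is I, he chooses some $s_n$ allowed by $S$ and follows it in block $n$. Suppose that the player is II, and let $p$ be the auxiliary position reached before block $n$. The set
\[B_p=\{x:\exists s\ \ p^\frown(s,x)\in S\}\]
belongs to $L_\vartheta(\R)$, and every strategy for I has a run in it. By determinacy, II has a strategy all of whose runs lie in $B_p$. She follows it in block $n$, obtaining $x_n$, and then chooses $s_n$ with $p^\frown(s_n,x_n)\in S$. All choices are made using a wellordering of $\R$ in $V$.
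\end{proof}

\section{Proof of Lemma \ref{referee}}\label{SectRef}
We try to match the ordinals of $M$ with those of $N$. Let $\pi$ be a relation between them, and let $f\in M$ and $g\in N$ be functions in the sense of those structures. Put
\[[f,g,\pi]=\big\{(f(w,u),\,g(w',v)):(w,w')\in e,\ (u,v)\in\pi\big\},\]
omitting the pairs in which a value is undefined. Let $\pi_0=\{(0^M,0^N)\}$. Obtain $\pi_{\xi+1}$ from $\pi_\xi$ by adding each pair of ordinals $(a,b)$ such that some $[f,g,\pi_\xi]$ is an isomorphism from the predecessors of $a$ onto the predecessors of $b$. Take unions at limits.

Every quantifier here ranges over $\N$. So, by induction on $\xi<\omega_1$, the relation $\pi_\xi$ depends on $(M,N,e)$ in a Borel way. Let $Z_\beta$ be the set of triples for which the set of ordinals of $M$ outside the domain of $\pi_\beta$ is empty or has a minimal element. This set is Borel, and (1) is clear.

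Assume the hypotheses of (2). If $(a,b)\in\pi_\xi$, then $a$ and $b$ have the same order type. As $N$ is wellfounded, $a$ is standard and $a=b$. Conversely, $\pi_\xi$ includes the identity on the ordinal $\kappa_\xi$ computed in $C$, by induction on $\xi$. Indeed, if $a<\kappa_{\xi+1}$ and $f\in C$ maps a subset of $W\times\kappa_\xi$ onto $a$, then $[f,f,\pi_\xi]$ is the identity on $a$.

Since $C$ is $\beta$-short, the domain of $\pi_\beta$ is exactly the set of standard ordinals of $M$. There are nonstandard ordinals, and none of them is minimal. Hence $(M,N,e)\notin Z_\beta$. \qed

\section{Derived models}\label{SectDM}
Extender models are the premice of \cite{MS94} and \cite{St10}, built over a real. An \emph{iteration strategy} is an $(\omega_1,\omega_1)$-strategy. It acts on countable stacks of countable normal trees, each of which may begin by passing to an initial segment or to a lower degree. A premouse is \emph{iterable} if it has such a strategy, and \emph{countably iterable} if its countable elementary substructures are iterable. As usual, $\delta$ is Woodin in a premouse if, for each $A\subset\delta$ in it, some $\kappa<\delta$ is $A$-strong up to $\delta$, as witnessed by extenders on the sequence.

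\begin{theorem}[Neeman \cite{Ne95}; see {\cite[\S\S6--7]{Ne10}}]\label{neeman}
Let $M$ be a countable premouse with iteration strategy $\Sigma$. Let $\delta$ be Woodin in $M$, and suppose $M|\kappa\models\zfc$ for some $M$-cardinal $\kappa>\delta$. Let $g$ be $M$-generic for a poset in $M|\mu$, where $\mu<\delta$. Consider the pairs $(i,h)$ where $i:M\to M'$ is a nondropping iteration by $\Sigma$ with critical points above $\mu$, and $h\subset\coll(\omega,i(\delta))$ is $M'[g]$-generic.
\begin{enumerate}
\item Every real belongs to $M'[g][h]$ for some such pair.
\item Suppose $B\subset\R$, and $\tau\in M[g]$ is a $\coll(\omega,\delta)$-name with $i(\tau)^h=B\cap M'[g][h]$ for all such pairs. Then $B$ is determined.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{derived}
Statement \textup{(2)} of Theorem \ref{main} implies $L_\vartheta(\R)\models\ad$.
\end{lemma}
\begin{proof}
Again let $B$ be as in \eqref{eqB}. Apply the hypothesis with $\alpha=\beta+\omega$ and pass to a countable hull $M$ with iteration strategy $\Sigma$. Let $\delta_0<\delta_1<\cdots$ be the first $\omega$ Woodin cardinals of $M$, and let $\lambda$ be their supremum. By Cantor's theorem, $\lambda^{+(\beta+3)}$ exists in $M$. We evaluate forcing statements in the initial segment of that height, which satisfies $\zf^-$ and on which the iteration maps are elementary. By Theorem \ref{neeman}(1), we may assume that $r\in M[g_0]$ for some generic $g_0\subset\coll(\omega,\delta_0)$.

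Let $\mathbb P$ be the finite-support product of the posets $\coll(\omega,\delta_n)$ for $n\ge2$. Let $\dot\sigma$ name the set of reals that lie in extensions by finite subproducts. Let $\tau\in M[g_0]$ be the natural $\coll(\omega,\delta_1)$-name for the set of reals $y$ such that
\[\Vdash_{\mathbb P}\text{``the least level of $L(\dot\sigma)$ satisfying $\thy_\beta$ satisfies $\varphi(y,r)$.''}\]
We check the hypothesis of Theorem \ref{neeman}(2).

Let $i:M\to M_1$ and $g_1$ be a pair as in that theorem. Take a countable $X\prec V_\theta$, for a large $\theta$, containing all these objects, and put $\sigma=X\cap\R$. Apply Theorem \ref{neeman}(1) successively at the images of $\delta_2,\delta_3,\dots$, taking each step inside $X$. This gives iterates $M_n$ and generics $g_n$ such that every real in $\sigma$ lies in some $M_n[g_0,\dots,g_n]$. The direct limit $M_\infty$ is wellfounded, and
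\[\sigma=\bigcup_n\R\cap M_\infty[g_0,\dots,g_n].\]
There are only countably many dense sets to meet. So, after changing each $g_n$ with $n\ge2$ finitely, we may assume that $(g_2,g_3,\dots)$ is generic over $M_\infty[g_0,g_1]$ for the image of $\mathbb P$. It interprets $\dot\sigma$ as $\sigma$.

Write $\lambda$ also for its image in $M_\infty$. In the generic extension, $\sigma$ has size at most $\lambda$ and the cardinals above $\lambda$ survive. Thus the level of $L(\sigma)$ of height $\lambda^{+(\beta+2)}$ is admissible and not $(\beta+1)$-short, and by symmetry its set of reals is $\sigma$. By Lemma \ref{godel}, it contains a level satisfying $\thy_\beta$.

The least such level is the transitive collapse of $X\cap K_\beta$. For $y\in\sigma$, it therefore satisfies $\varphi(y,r)$ just in case $y\in B$. By the homogeneity of $\mathbb P$ and the elementarity of the map $M_1[g_0,g_1]\to M_\infty[g_0,g_1]$, we get $i(\tau)^{g_1}=B\cap M_1[g_0,g_1]$. So $B$ is determined.
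\end{proof}

\section{The comparison game}\label{SectCG}
In this section we assume $L_\vartheta(\R)\models\ad$. Fix $\alpha<\omega_1$ and a real $z$ coding it. All premice are countable and built over $z$, so iteration maps fix $\alpha$.

Call a premouse \emph{large} if it satisfies $\zc$ and has a limit $\lambda$ of Woodin cardinals for which $V_{\lambda+\alpha}$ exists. Call it \emph{small} if none of its proper initial segments is large. Smallness passes to initial segments and to iterates. Our goal is an iterable large premouse.

\begin{lemma}\label{small}
Let $P$ be small.
\begin{enumerate}
\item If $\lambda$ is a limit of Woodin cardinals of $P$, then $\lambda^{+(\alpha+\omega)}$ does not exist in $P$.
\item If $P$ is active, then it has only finitely many Woodin cardinals, all below the critical point of its top extender.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the initial segment of that height would be large, by acceptability. For (2), let $F$ be the top extender and $\kappa$ its critical point. Since $P|\kappa\models\zfc$, part (1) shows that there are only finitely many Woodin cardinals below $\kappa$. A Woodin cardinal $\delta\ge\kappa$ of $P$ would be Woodin in the ultrapower by $F$ and lie below $i_F(\kappa)$. By reflection, $\kappa$ would then be a limit of Woodin cardinals.
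\end{proof}

In particular, no extender on the sequence of a small premouse overlaps one of its Woodin cardinals.

\begin{definition}\label{Qdef}
Let $W$ be a premouse of height $\delta$. A small premouse $Q\trianglerighteq W$ is a \emph{$Q$-structure over $W$} if:
\begin{enumerate}
\item either $Q=W$, or $\delta$ is Woodin in $Q$ and $Q$ is $\delta$-sound;
\item $Q$ is not a proper initial segment of a premouse in which $\delta$ is Woodin.
\end{enumerate}
Here \emph{$\delta$-sound} means that for some $k<\omega$, called the \emph{degree} of $Q$, we have that $Q$ is $k$-sound, $\rho_{k+1}(Q)\le\delta<\rho_k(Q)$, and $Q$ is its own $(k+1)$st core above $\delta$. Equivalently, as a premouse over $W$, it is sound and projects to $W$.

A \emph{dispute} is a triple $(W,P,R)$ where $P$ and $R$ are distinct $Q$-structures over $W$.
\end{definition}

In a dispute, neither of $P$ and $R$ is an initial segment of the other, so $\delta$ is Woodin in both. We coiterate them by least disagreement, at their degrees, using padded trees $\TT$ on $P$ and $\UU$ on $R$. Both trees are above $\delta$. The following standard facts require only that the models involved be wellfounded.

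\begin{itemize}
\item[(F1)] The last models of $\TT$ and $\UU$ are never lined up. This is the argument that sound mice projecting to their base are comparable \cite[Corollary 3.12]{St10}.
\item[(F2)] At a limit stage, let $W'$ be the common part, of height $\delta'$. Given a cofinal wellfounded branch $b$ of either tree, let $Q(b)$ be the longest initial segment of its model in which $\delta'$ is Woodin, or $W'$ if there is none. Then $Q(b)$ is a $Q$-structure over $W'$. (If it is the whole model, use that this model projects below $\delta'$ and is sound above $\delta'$.) Distinct branches of the same tree have distinct $Q$-structures \cite[Theorem 6.12]{St10}.
\item[(F3)] Let $M$ be an iterate of $P$ by a stack above $\delta$ with no drop in model or degree, and let $k$ be the degree of $P$. Then $\rho_{k+1}(M)\le\delta<\rho_k(M)$, and $P$ is the $(k+1)$st core of $M$ above $\delta$. The same holds for $R$.
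\end{itemize}

Call a coiteration \emph{tied} if its models are wellfounded and, at every limit stage, the two branches taken have the same $Q$-structure.

We now define the game $G(W,P,R)$, in which I defends $P$ and II defends $R$. Round $n$ begins with a dispute $(W_n,P_n,R_n)$, the first being $(W,P,R)$. Let $\delta_n$ be the height of $W_n$.

Player I plays a tied coiteration $(\TT,\UU)$ of $P_n$ and $R_n$, of countable length $\theta$. It must be \emph{blocked} in one of two ways:
\begin{itemize}
\item[(a)] $\theta$ is a successor, and the next ultrapower required in $\UU$ is illfounded; or
\item[(b)] $\theta$ is a limit, and I also plays a cofinal wellfounded branch $b_\theta$ of $\TT$ such that no cofinal wellfounded branch of $\UU$ has $Q$-structure $Q(b_\theta)$.
\end{itemize}
For limit $\gamma<\theta$, let $b_\gamma$ be the branch that $\TT$ takes at $\gamma$.

Player II answers with a limit ordinal $\gamma\le\theta$ and a cofinal wellfounded branch $c$ of $\UU{\upharpoonright}\gamma$ such that $Q(c)\ne Q(b_\gamma)$. The next dispute is
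\[P_{n+1}=Q(b_\gamma),\qquad R_{n+1}=Q(c),\]
over the common part $W_{n+1}$ at stage $\gamma$. A player who cannot move loses.

The round is \emph{steady} for I if $b_\gamma$ does not drop in model or degree, $P_{n+1}$ is its whole model, and $P_{n+1}$ has the same degree as $P_n$. In that case there is an iteration map $P_n\to P_{n+1}$ that is the identity on $\delta_n+1$. Steadiness for II is defined in the same way from $c$. The winner of an infinite run is given by the first applicable clause:
\begin{enumerate}
\item I loses if infinitely many rounds are unsteady for him.
\item II loses if infinitely many rounds are unsteady for her.
\item Let $M$ and $N$ be the direct limits of the $P_n$ and of the $R_n$, for large $n$. Both begin with $W_\omega=\bigcup_nW_n$. Player I wins if, and only if, $(M,N,e)\in Z_{\alpha+\omega}$, where $e$ is the identity on $W_\omega$.
\end{enumerate}

\begin{lemma}\label{honest}
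If $P$ has an iteration strategy in $L_\vartheta(\R)$, then I wins $G(W,P,R)$. If $R$ has one, then II wins.
\end{lemma}
\begin{proof}
Call the strategy $\Sigma$. We first show that its owner can always move so that the trees on their own side form a stack by $\Sigma$.

Suppose the owner is I. He coiterates $P_n$ and $R_n$ until he is blocked. In $\TT$ he follows $\Sigma$, and in $\UU$ he takes the branch with the same $Q$-structure, which is unique by (F2). By (F1), the process can stop only at a block. Suppose it lasts $\omega_1$ steps. It is definable from $\Sigma$, so it is coded by a subset of $\omega_1$ in a model $K_\beta$ of $\ad$. By Solovay's theorem \cite[\S28]{Ka03}, it lies in $L[x]$ for some real $x$, which we may take to code $P_n$ and $R_n$. But $\omega_1^{L[x]}<\omega_1$. So $L[x]$ contains a coiteration of countable premice of length $\omega_1^{L[x]}+1$, contradicting the proof of the comparison lemma.

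Suppose the owner is II. Let $\gamma$ be the least limit ordinal below $\theta$ at which $\UU$ departs from $\Sigma$. If there is none, then (a) is impossible, so (b) holds, and we let $\gamma=\theta$. She plays $\gamma$ and $c=\Sigma(\UU{\upharpoonright}\gamma)$. If $\gamma<\theta$, then $Q(c)\ne Q(b_\gamma)$ by (F2), since the coiteration is tied. If $\gamma=\theta$, the same holds by (b).

An unsteady round is a drop in the stack. So only finitely many rounds are unsteady for the owner of $\Sigma$, and that player's direct limit is wellfounded. If the owner is I, he wins by Lemma \ref{referee}(1).

It remains to consider an infinite run in which II owns $\Sigma$ and all rounds from the $n$th on are steady for both players. Here $N$ is wellfounded. Iterating above $\delta_m$ adds no subsets of $\delta_m$, and $\delta_{m+1}$ remains a cardinal in all later models. Hence each $\delta_m$ is Woodin in all later models, and
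\begin{equation}\label{eqP}
\mathcal P(\delta_m)\cap M=\mathcal P(\delta_m)\cap W_{m+1}=\mathcal P(\delta_m)\cap N.
\end{equation}
The $P_m$ with $m\ge n$ are passive. Otherwise the iteration maps would preserve the finite number of Woodin cardinals given by Lemma \ref{small}(2), whereas $P_m$ has at least $m$ of them. The same applies to the $R_m$.

Let $C$ be the union of the standard levels of $M$, so that $C=M$ if $M$ is wellfounded. Then $C$ and $N$ are small premice in which $\lambda=\sup_m\delta_m$ is a limit of Woodin cardinals. By Lemma \ref{small}(2), neither has an extender indexed at or above $\lambda$. So both are levels of the constructible hierarchy over $W_\omega$, and one is an initial segment of the other.

By (F3), some subset of $\delta_n$ is definable over $N$ and not in $N$. By \eqref{eqP} it is not in $M$, so $N$ is not a proper initial segment of $C$. Thus $C\trianglelefteq N$. If $M$ were wellfounded, the symmetric argument would give $M=N$. Taking cores above $\delta_n$, we would get $P_n=R_n$ by (F3), which is false. So $M$ has a nonstandard ordinal. Finally, $C$ is $(\alpha+\omega)$-short over $W_\omega$ by Lemma \ref{small}(1). By Lemma \ref{referee}(2), II wins.
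\end{proof}

Call a $Q$-structure $P$ over $W$ \emph{good} if I wins $G(W,P,R)$ for every dispute $(W,P,R)$.

\begin{lemma}\label{good}
For some $\beta<\omega_1$, the relation ``$P$ is a good $Q$-structure over $W$'' is definable over $K_\beta$ from a real. If a $Q$-structure over $W$ has an iteration strategy in $L_\vartheta(\R)$, then it is the unique good $Q$-structure over $W$.
\end{lemma}
\begin{proof}
Code the moves by reals, which also supply enumerations of the structures played. The rules are then projective. The steadiness of a round depends on finitely many moves, and so does each atomic fact about the direct limit of a given steady tail. So the payoff is Borel in the sense of Theorem \ref{martin}, uniformly in the dispute, and its rank is bounded in terms of $\alpha$ alone. Therefore a single $K_\beta$ contains winning quasi-strategies for all these games, and it computes their winners correctly.

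Suppose $Q$ has a strategy in $L_\vartheta(\R)$. By the first half of Lemma \ref{honest}, $Q$ is good. If $P\ne Q$ is another $Q$-structure over $W$, then II wins $G(W,P,Q)$ by the second half, so $P$ is not good.
\end{proof}

To finish, we need a model with one Woodin cardinal and the background construction inside it.

\begin{theorem}[Woodin; see {\cite[Theorem 10.1]{St08}} and \cite{St16}]\label{woodin}
Assume $\zf+\ad+V=L(\R)$. Let $B\subset\R$ be Suslin and co-Suslin, and let $z\in\R$. Then there are a countable transitive model $N\models\zfc$ containing $z$, a Woodin cardinal $\delta$ of $N$, an iteration strategy for $N$ acting on trees based on $V_\delta^N$, and trees $T_0,T_1\in N$ such that
\[p[T_0]\cap N[g]=B\cap N[g]\quad\text{and}\quad p[T_1]\cap N[g]=(\R\setminus B)\cap N[g]\]
for every $N$-generic $g\subset\coll(\omega,\delta)$.
\end{theorem}

We apply this theorem inside a model $K_\beta$ of $\ad$, where the only missing axiom is Power Set. The proof uses that axiom for finitely many power sets above $\R$. It also uses it to know that the models $L[T,x]$ satisfy $\zfc$, where $T$ is the tree of a scale and $x$ is a real. These models can be cut off at $\Theta$, which is inaccessible in them. So the theorem holds in $K_\beta$ once $\beta\ge\omega\cdot2$.

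\begin{theorem}[Mitchell--Steel {\cite[\S\S11--12]{MS94}}, Steel \cite{St93}]\label{construction}
Let $N$ be a countable transitive model of $\zfc$ containing $z$, let $\delta$ be Woodin in $N$, and let $\Sigma$ be an iteration strategy for $N$ acting on trees based on $V^N_\delta$. Carry out the fully backgrounded construction over $z$ in $V_\delta^N$, stopping if a nontame level appears.
\begin{enumerate}
\item The construction does not break down, and every proper initial segment of one of its levels has an iteration strategy definable from $\Sigma$.
\item If all levels are tame, the construction converges to a premouse $\NN\models\zfc$ of height $\delta$. Moreover, if $A\subset\delta$ is in $N$ and amenable to $\NN$, then some $\kappa<\delta$ is $A$-strong up to $\delta$, as witnessed by extenders on the sequence of $\NN$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{reversal}
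There is an iterable large premouse.
\end{lemma}
\begin{proof}
Suppose $Q$ is a sound $Q$-structure over $W$, and let $\eta$ be the height of $W$. By Definition \ref{Qdef}(2), the next constructible level above $Q$ contains a subset of $\eta$ witnessing that $\eta$ is not Woodin. Let $A(W,Q)$ be the first such subset. Let $B$ be the set of pairs $(x,n)$ such that:
\begin{itemize}
\item $x$ codes a premouse $W$ together with an enumeration of it; and
\item the $n$th element of $W$ lies in $A(W,Q)$ for some good, sound $Q$-structure $Q$ over $W$.
\end{itemize}
By Lemma \ref{good}, $B$ is definable from a real over some $K_\beta$. Choose $\beta'\ge\omega\cdot2$ with $K_\beta\in K_{\beta'}$. Then $B$ and its complement are $\Sigma_1$ over $K_{\beta'}$ in $\R$ and a real. Since $K_{\beta'}\models\ad$, this pointclass has the scale property \cite[Theorem 2.1]{St83}. So $B$ is Suslin and co-Suslin in $K_{\beta'}$.

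Apply Theorem \ref{woodin} in $K_{\beta'}$ to obtain $N$, $\delta$, $T_0$, $T_1$, and a strategy. Now carry out the construction of Theorem \ref{construction}. The induced strategies lie in $K_{\beta'}$, and they are iteration strategies in $V$ because $K_{\beta'}$ contains all countable stacks on countable premice. It therefore suffices to show that some level is not small.

Suppose that all levels are small. Then they are tame, so the construction converges to a small model $\NN$ of $\zfc$. By Lemma \ref{small}(1), $\NN$ has only finitely many Woodin cardinals.

In $N$, take a large $\theta$ and an elementary map $\pi:\bar N\to V_\theta^N$, with $\bar N$ transitive and with $\NN,T_0,T_1$ in the range of $\pi$. Since $\delta$ is inaccessible in $N$, we can arrange that the critical point $\eta$ of $\pi$ lies above the Woodin cardinals of $\NN$ and that $\pi(\eta)=\delta$. Then $\eta$ is a limit cardinal of $N$, and $W=\NN|\eta$ satisfies $\pi(W)=\NN$.

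Since $\eta$ is not Woodin in $\NN$, some proper initial segment $Q$ of $\NN$ is a $Q$-structure over $W$. It has a strategy in $K_{\beta'}$, so by Lemma \ref{good} it is the unique good $Q$-structure over $W$. Put $A=A(W,Q)$. This set belongs to $\NN$, so it is amenable to $W$ by acceptability.

We claim that $A\in\bar N$. Let $\bar T_j=\pi^{-1}(T_j)$ for $j=0,1$, and let $g\subset\coll(\omega,\eta)$ be $N$-generic. By elementarity, $\bar T_0$ and $\bar T_1$ project to complements in $\bar N[g]$. Also $p[\bar T_j]\subset p[T_j]$, since $\pi$ sends branches to branches. As $N[g]$ is contained in an extension of $N$ by $\coll(\omega,\delta)$, it follows that
\[p[\bar T_0]\cap\bar N[g]=B\cap\bar N[g].\]
Now $W$ is countable in $\bar N[g]$, and $A$ can be read off from the section of $B$ at any code for $W$. So $A$ is definable in $\bar N[g]$ from $\bar T_0$ and $W$. By homogeneity, $A\in\bar N$.

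Thus $\pi(A)\in N$ is amenable to $\NN$, and no $\kappa<\delta$ is $\pi(A)$-strong up to $\delta$ by extenders on the sequence of $\NN$. This contradicts Theorem \ref{construction}(2).
\end{proof}

Since $\alpha$ was arbitrary, $L_\vartheta(\R)\models\ad$ implies statement (2) of Theorem \ref{main}. Together with Lemma \ref{derived} and Theorem \ref{short}, this proves Theorem \ref{main}.

\end{document}
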